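\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The size of the free boundary in degenerate one-phase problems]{On the size of the free boundary in degenerate one-phase problems without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the one-phase problem $w\Delta w=h(\nabla w)$ with free boundary condition $\nabla w\in\p D$, where $D$ is a star-shaped $C^1$ domain. De Silva and Savin proved that non-degenerate viscosity solutions have free boundaries of finite $\mathcal H^{n-1}$ measure if $D$ is convex and $C^2$. We remove the $C^2$ hypothesis in all dimensions, and the convexity in dimension two. In every dimension $n\ge3$ the result is false without convexity: the Hausdorff dimension of the free boundary can be arbitrarily close to $n$. Nevertheless, for all $n$ and $D$, the Perron solution with generic boundary data has a free boundary of finite $\mathcal H^{n-1}$ measure.
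\end{abstract}

\maketitle

\section{Introduction}

A first step in the analysis of a free boundary is to show that it has locally finite $(n-1)$-dimensional measure. The positivity set then has finite perimeter, and the regularity theory for flat solutions can be brought to bear on its reduced boundary.

The model cases are the nonnegative minimizers of
$$\int \frac12|\nabla u|^2+u^\gamma\chi_{\{u>0\}}\,dx,\qquad \gamma\in[0,2).$$
The measure estimate is due to Alt and Caffarelli \cite{AC} for the Bernoulli problem $\gamma=0$, and to Caffarelli \cite{C1} for the obstacle problem $\gamma=1$. The other exponents were studied by Phillips \cite{P} and by Alt and Phillips \cite{AP}. Caffarelli \cite{C2} also obtained the estimate for Perron solutions of Bernoulli type problems in which the slope on the free boundary depends on the normal.

De Silva and Savin \cite{DS} placed these examples in a single non-variational class,
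$$\Delta w=\frac{h(\nabla w)}{w}\quad\text{in }\{w>0\},\qquad \nabla w\in\p D\quad\text{on }\p\{w>0\},$$
where $D$ is star-shaped, $h\ge0$ in $D$ and $h\le0$ outside. The minimizers above correspond to $w=u^{1-\gamma/2}$, with $D$ a ball and $h$ quadratic. In \cite{DS} existence, Lipschitz continuity and the regularity of flat free boundaries are proved for every star-shaped $C^1$ domain $D$. The measure estimate, however, requires $D$ to be convex and $C^2$.

Later work includes the higher regularity of the free boundary in the Alt--Phillips problem \cite{RR,CT}, the theory for functions $h$ of the opposite sign \cite{F}, and the structure of non-minimizing and Perron solutions of the Bernoulli problem \cite{KW,AFS}. To our knowledge, the estimate of \cite{DS} has remained the best available for general $h$. The purpose of this paper is to decide whether its two additional hypotheses are needed.

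\subsection{Set-up and definitions}
We work under the standing assumptions of \cite{DS}. Let $n\ge2$ and
$$D=\{r\nu:\ \nu\in\mathbb S^{n-1},\ 0\le r<f(\nu)\},\qquad f\in C^1(\mathbb S^{n-1}),\quad \delta\le f\le\delta^{-1},$$
for some $\delta>0$. Let $h\in C^1(\R^n)$ satisfy
\be\label{sign}
h\ge0\ \text{ in }D,\qquad h\le0\ \text{ in }\R^n\setminus D,\qquad h(p)\ge-C_h|p|^2 .
\ee
We consider continuous functions $w\ge0$ which solve
\be\label{fb}
\begin{cases}
\Delta w=\dfrac{h(\nabla w)}{w}&\text{in }B_1^+(w):=B_1\cap\{w>0\},\\[2mm]
\nabla w\in\p D&\text{on }F(w):=B_1\cap\p B_1^+(w).
\end{cases}
\ee

\begin{defn}
The function $w$ is a \emph{supersolution} (resp.\ \emph{subsolution}) of \eqref{fb} if it is a viscosity supersolution (resp.\ subsolution) of the equation in $B_1^+(w)$ and the following holds. Whenever $\psi\in C^2$, $\psi(x_0)=0$, $\nabla\psi(x_0)\ne0$, and $\psi^+$ touches $w$ from below (resp.\ above) at $x_0\in F(w)$, we have $\nabla\psi(x_0)\in\overline D$ (resp.\ $\nabla\psi(x_0)\notin D$). A \emph{viscosity solution} is both a supersolution and a subsolution. It is \emph{non-degenerate} with constant $\kappa>0$ if
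$$\max_{\p B_r(x_0)}w\ge\kappa r\qquad\text{whenever }x_0\in F(w)\text{ and }\overline{B_r(x_0)}\subset B_1 .$$
\end{defn}

Constants depending only on $n$, $D$ and $h$ are called universal. The problem is invariant under translations and under the rescaling $w(rx)/r$. We use the following facts from \cite[Theorems 1.2, 1.3, 2.1 and Proposition 2.2]{DS}.

\begin{thm}[De Silva--Savin]\label{known}
\emph{(a)} If $w$ is a viscosity solution of \eqref{fb} and $0\in F(w)$, then $w$ is $L$-Lipschitz in $B_{1/2}$ with $L$ universal, and it is a classical solution in $B_1^+(w)$.

\emph{(b)} Given a H\"older continuous $\phi\ge0$ on $\p B_1$, there is a least supersolution in $C(\overline{B_1})$ with boundary values $\phi$, called the Perron solution. It is a viscosity solution, and it is non-degenerate with a universal constant.
\end{thm}

\subsection{Main results}
Our first theorem extends the measure estimate of \cite[Theorems 1.2 and 4.1]{DS}.

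\begin{thm}[Finite Hausdorff measure]\label{T1}
Assume that either
\begin{enumerate}
\item $n=2$, or
\item $n\ge3$ and $h\ge0$ in the convex hull of $D$ (for instance, $D$ is convex).
\end{enumerate}
Let $w$ be a viscosity solution of \eqref{fb}, non-degenerate with constant $\kappa$. Then for each $s\in(0,1)$ the set $F(w)\cap B_{1/2}$ can be covered by $Cs^{1-n}$ balls of radius $s$, and
$$\mathcal H^{n-1}(F(w)\cap B_{1/2})\le C,\qquad C=C(n,D,h,\kappa).$$
For Perron solutions the constant $C$ is universal.
\end{thm}

Thus in the plane nothing is required beyond the standing assumptions. One might expect the same in all dimensions, as is the case when $h\equiv0$. This is false, even for smooth $D$ and $h$.

\begin{thm}[Free boundaries of dimension close to $n$]\label{T2}
Let $n\ge3$ and $m\ge3$ be integers. There exist a $C^\infty$ star-shaped domain $D$, a bounded function $h\in C^\infty(\R^n)$ with
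$$h>0\ \text{ in }D,\qquad h<0\ \text{ outside }\overline D,\qquad \nabla h\ne0\ \text{ on }\p D,$$
and a non-degenerate viscosity solution $w$ of \eqref{fb} in all of $\R^n$, such that
$$\dist(x,F(w))\le w(x)\le C\dist(x,F(w))$$
and
$$\dim_{\mathcal H}\big(F(w)\cap B_{1/2}\big)=n\,\frac{\log(m-1)}{\log m}.$$
\end{thm}

This dimension tends to $n$ as $m\to\infty$. The value $n$ itself cannot occur, since non-degeneracy and Lipschitz continuity make $F(w)$ porous.

The solutions in Theorem \ref{T2} are found between two barriers, and their zero sets have empty interior. For Perron solutions such behavior is at most exceptional.

\begin{thm}[Generic finiteness]\label{T3}
Let $n\ge2$, and let $D$ and $h$ satisfy only the standing assumptions. Let $\phi\in C^2(\p B_1)$, $\phi\ge0$, and let $w_t$ be the Perron solution with boundary values $\phi+t$. Then $t\mapsto\mathcal H^{n-1}(F(w_t))$ is bounded by a function in $L^1_{loc}(0,\infty)$. In particular it is finite for almost every $t>0$.
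\end{thm}

One case is left open. When $n\ge3$ and $h$ is negative somewhere in the convex hull of $D$, we do not know whether the Perron solution has a free boundary of locally finite measure for \emph{every} boundary datum.

The proof of Theorem \ref{T1} follows the scheme of \cite{AP,DS}: one locates the gradient of global solutions, and then obtains a rate from the maximum principle. The main new point is that in the plane the gradient of a global solution lies in $\overline D$, and not only in its convex hull. (For a different class of planar equations, gradient localization without convexity is studied in \cite{L}.) Theorem \ref{T3} rests on the separation of free boundaries in a monotone family, an idea taken from the theory of generic regularity \cite{M,FRS,FY}.

Section 2 contains the gradient estimate, from which Theorem \ref{T1} is deduced in Section 3. The examples of Theorem \ref{T2} are constructed in Section 4, and Theorem \ref{T3} is proved in Section 5.

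\section{The gradient near the free boundary}

In this section we prove a gradient estimate which holds for every $D$ and does not require non-degeneracy. We set
$$E:=D\quad\text{if }n=2,\qquad\qquad E:=\text{the convex hull of }D\quad\text{if }n\ge3,$$
and we denote by $N(p):=\inf\{t>0:p/t\in E\}$ the gauge of $E$. Notice that $h(p)\le0$ and $|p|\ge\delta$ whenever $N(p)\ge1$.

\begin{thm}\label{grad}
Let $w$ be a viscosity solution of \eqref{fb} with $0\in F(w)$. Then
$$\dist(\nabla w,E)\le Cw^\alpha\quad\text{in }B_{1/4}^+(w),$$
with $C$ and $\alpha\in(0,1)$ universal.
\end{thm}

We need two observations. First, every supersolution $w$ has the following property:
\be\label{S}
\begin{gathered}
\text{if $\psi\in C^2$, $w-\psi$ has a local minimum at $x_0$, and $\nabla\psi(x_0)\notin\overline D$,}\\
\text{then $\Delta\psi(x_0)\le0$.}
\end{gathered}
\ee
Indeed, the free boundary condition excludes $x_0\in F(w)$, and in the interior of $\{w=0\}$ we would have $\nabla\psi(x_0)=0$. Hence $w(x_0)>0$ and \eqref{sign} applies. Property \eqref{S} is preserved under locally uniform limits, by the usual argument for viscosity supersolutions.

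Second, let $w>0$ be a classical solution of the equation, let $\eta$ be a $C^2$ function, and set $p=\nabla w$ and $Z=\eta(\nabla w)$. Since $\Delta w\in C^1$, we have $Z\in W^{2,q}_{loc}$ for all $q<\infty$. Differentiating the equation we find
\be\label{Z}
w^2\Delta Z=w\,\nabla h(p)\cdot\nabla Z-h(p)\,p\cdot\nabla\eta(p)+w^2\eta_{kl}(p)\,w_{ki}w_{li}.
\ee
In particular $\Delta Z$ is continuous. When $n=2$, the matrix $D^2w$ is determined by its trace and by the vector $\nabla Z=D^2w\,\nabla\eta(p)$, provided that $\nabla\eta(p)\neq0$. Writing it in an orthonormal basis with one vector parallel to $\nabla\eta(p)$ we get, in the Hilbert--Schmidt norm,
\be\label{2d}
|D^2w|\le|\Delta w|+2\,\frac{|\nabla Z|}{|\nabla\eta(p)|}\qquad(n=2).
\ee

\subsection{Global solutions}
Let $\mathcal G$ be the class of $L$-Lipschitz functions $v\ge0$ on $\R^n$ which satisfy \eqref{S} and solve $v\Delta v=h(\nabla v)$ classically in $\{v>0\}$. We define
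$$G:=\{\nabla v(x):\ v\in\mathcal G,\ v(x)>0\}=\{\nabla v(0):\ v\in\mathcal G,\ v(0)=1\},$$
where the equality follows by rescaling.

Consider a sequence of functions with these properties, defined in balls that exhaust $\R^n$ and equal to $1$ at the origin. A subsequence converges locally uniformly to some $v$. By interior $W^{2,q}$ and Schauder estimates the convergence is in $C^2_{loc}(\{v>0\})$, so $v\in\mathcal G$. In particular $G$ is compact.

\begin{prop}\label{glob}
$G\subset\overline E$.
\end{prop}

We first restrict the ways in which $G$ can be touched from the outside.

\begin{lem}\label{touch}
Let $p_0\in G\setminus\overline D$. Let $\eta$ be $C^2$ near $p_0$, with $p_0\cdot\nabla\eta(p_0)>0$, and assume that $\eta|_G$ has a local maximum at $p_0$. Then neither of the following can hold:
\begin{enumerate}
\item[(a)] $D^2\eta(p_0)>0$;
\item[(b)] $n=2$ and $D^2\eta(p_0)\ge-\lambda I$, with $\lambda\ge0$ and $\lambda|h(p_0)|<p_0\cdot\nabla\eta(p_0)$.
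\end{enumerate}
\end{lem}

\begin{proof}
Suppose that (a) or (b) holds. Let $v\in\mathcal G$ and $x_0\in\{v>0\}$ be such that $\nabla v(x_0)=p_0$. Then $Z=\eta(\nabla v)$ has a local maximum at $x_0$, and $h=h(\nabla v)\le0$ near $x_0$. In case (a), \eqref{Z} gives
$$\Delta Z\ge-C|\nabla Z|+c|D^2v|^2\quad\text{near }x_0 .$$
In case (b), \eqref{2d} gives $|D^2v|^2\le h^2/v^2+C|\nabla Z|$ near $x_0$. Hence, with $\lambda'$ slightly larger than $\lambda$,
$$\Delta Z\ge-C|\nabla Z|+\frac{|h|}{v^2}\big(p\cdot\nabla\eta(p)-\lambda'|h|\big)\ge-C|\nabla Z|+c|\Delta v|\quad\text{near }x_0 .$$
In both cases $Z$ is constant near $x_0$ by the strong maximum principle \cite[Theorem 9.6]{GT}. The inequalities above, together with \eqref{2d} in case (b), then give $D^2v=0$ near $x_0$.

Thus $\{\nabla v=p_0\}$ is open and closed in $\{v>0\}$. On the component of $\{v>0\}$ containing $x_0$, the function $v$ agrees with an affine function $\ell$ with $\nabla\ell=p_0$. Since $\ell$ vanishes on the boundary of this component, the component is $\{\ell>0\}$. Therefore $v\ge\ell^+$ in $\R^n$, and $v=0$ on $\{\ell=0\}$.

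Choose $t\in(0,1)$ with $tp_0\notin\overline D$. The function $\psi=t\ell+\ell^2$ touches $v$ from below on $\{\ell=0\}$. There $\nabla\psi=tp_0$ and $\Delta\psi>0$, which contradicts \eqref{S}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{glob}]
Let $n\ge3$ and suppose that $G\not\subset\overline E$. Since $\overline E$ is compact and convex, some closed ball contains $\overline E$ but not $G$. Let $q$ be its center, and let $p_0$ maximize $\eta(p)=|p-q|^2$ on $G$. Then $p_0\notin\overline E$ and $|p_0-q|>|q|$. Hence
$$p_0\cdot\nabla\eta(p_0)=|p_0|^2+|p_0-q|^2-|q|^2>0,$$
and we contradict Lemma \ref{touch}(a).

Now let $n=2$. We define the $2\pi$-periodic functions
$$g(\theta):=\frac1{f(e^{i\theta})},\qquad U(\theta):=\frac1{\max\{r\ge0:\ re^{i\theta}\in G\cup\overline D\}} .$$
Then $U$ is lower semicontinuous and $0<c\le U\le g$. We must show that $U=g$.

\smallskip
{\it Step 1.} We claim that if $u\in C^2$ touches $U$ from below at $\theta_0$, and $U(\theta_0)<g(\theta_0)$, then
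\be\label{ode}
u''(\theta_0)\le-\frac{c_1}{g(\theta_0)-U(\theta_0)},\qquad c_1>0\text{ universal}.
\ee
Let $p_0=e^{i\theta_0}/U(\theta_0)\in G\setminus\overline D$ and $\eta(re^{i\theta})=ru(\theta)$. Near $p_0$ we have $\eta\le1=\eta(p_0)$ on $G$, and $p_0\cdot\nabla\eta(p_0)=1$. The eigenvalues of $D^2\eta$ are $0$ and $(u''+u)/r$. Hence $D^2\eta(p_0)\ge-\lambda I$ with $\lambda=\delta^{-1}\max\{-u''(\theta_0),0\}$, and Lemma \ref{touch}(b) gives $\lambda|h(p_0)|\ge1$. Since $h$ vanishes on $\p D$,
$$|h(p_0)|\le C\big(|p_0|-f(e^{i\theta_0})\big)\le C'\big(g(\theta_0)-U(\theta_0)\big),$$
and \eqref{ode} follows.

\smallskip
{\it Step 2.} We show that $U$ is $\Lambda$-Lipschitz, where $\Lambda:=1+\max|g'|$. Given $a\in\R$, let $\theta_0$ be a minimum point of $U(\theta)+\Lambda|\theta-a|$ on $\R$. If $\theta_0\ne a$, then
$$U(\theta_0)\le g(a)-\Lambda|\theta_0-a|<g(\theta_0),$$
and an affine function touches $U$ from below at $\theta_0$. This contradicts \eqref{ode}. Thus $\theta_0=a$, that is $U(\theta)\ge U(a)-\Lambda|\theta-a|$ for all $\theta$.

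\smallskip
{\it Step 3.} By \eqref{ode}, $U=g$ at the minimum points of $U$. Hence, if the open set $\{U<g\}$ is not empty, it has a bounded component $(a,b)$. There $g-U\le2\Lambda(\theta-a)$. By \eqref{ode}, the function
$$V(\theta):=U(\theta)+\frac{c_1}{2\Lambda}(\theta-a)\log(\theta-a)$$
satisfies $V''\le0$ in $(a,b)$ in the viscosity sense, so it is concave on $[a,b]$. On the other hand $U$ is Lipschitz, so $(V(\theta)-V(a))/(\theta-a)\to-\infty$ as $\theta\downarrow a$. This is impossible for a concave function.
\end{proof}

\begin{cor}\label{soft}
For each $\eps>0$ there is $c(\eps)>0$ with the following property. If $w$ is an $L$-Lipschitz viscosity solution in $B_r(x)$ and $0<w(x)\le c(\eps)r$, then $N(\nabla w(x))\le1+\eps$.
\end{cor}

\begin{proof}
Otherwise there are counterexamples with $\lambda_k:=w_k(x_k)$ and $r_k/\lambda_k\to\infty$. A subsequence of $w_k(x_k+\lambda_ky)/\lambda_k$ converges to some $v\in\mathcal G$ with $v(0)=1$ and $N(\nabla v(0))\ge1+\eps$. This contradicts Proposition \ref{glob}.
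\end{proof}

\subsection{The rate of convergence}
The next lemma is a version of \cite[Lemma 4.4]{DS}. We work at one scale at a time, which avoids second derivatives of $\p E$.

\begin{lem}\label{impr}
There are universal $\eps_0,\rho\in(0,1/4)$ with the following property. Let $w$ be an $L$-Lipschitz viscosity solution in $B_2$ with $w(0)\le\rho$, and let $0<\eps\le\eps_0$. If $N(\nabla w)\le1+\eps$ in $B_2^+(w)$, then $N(\nabla w)\le1+\eps/2$ in $B_{2\rho}^+(w)$.
\end{lem}

\begin{proof}
We write $o(1)$ for quantities that tend to $0$ with $\eps$ at a universal rate.

We first replace $N$ by a family of $1$-homogeneous functions $\eta$ which are smooth away from $0$. If $n\ge3$ we take all linear functions $\eta\le N$; their supremum is $N$. If $n=2$ then $N=rg(\theta)$, and we take the single function $\eta=rg_\eps(\theta)$, where $g_\eps$ is the convolution of $g$ with an even mollifier at scale $\eps$. Since $g\in C^1$, we have $|g_\eps-g|\le o(1)\eps$ and $|g_\eps''|\le o(1)/\eps$. Thus in both cases, for $\eps_0$ small,
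\be\label{eta}
\big|N-\sup_\eta\eta\big|\le\frac\eps{16}\quad\text{in }\overline{B_L},\qquad \eps|D^2\eta|\le o(1)\quad\text{outside }B_\delta .
\ee
Fix one such $\eta$ and set $Z=\eta(\nabla w)$. We claim that, for $\xi\in(0,1)$ small and universal,
$$Q:=Z-1-\frac\eps8-\eps\big(\xi^{-2}w^\xi+2|x|^2\big)\le0\quad\text{in }B_1^+(w).$$
The lemma then follows from \eqref{eta}, once $\xi^{-2}((1+2L)\rho)^\xi+8\rho^2\le1/4$.

We have $Q<0$ on $\p B_1\cap\{w>0\}$. By Corollary \ref{soft}, $Q<0$ also where $w$ is sufficiently small. So if the claim fails, $Q$ has a positive maximum at some $x_0\in B_1^+(w)$. From now on everything is evaluated at $x_0$, and we write
$$p=\nabla w,\qquad h=h(p),\qquad \mu:=\eps\,\xi^{-1}w^\xi>0 .$$
From $Q>0$ and \eqref{eta} we get $w^\xi\le\xi^2$ and $1+\eps/16\le N(p)\le1+\eps$. Therefore
$$h\le0,\qquad |p|\ge\delta,\qquad \mu\le\eps\xi,\qquad \eps w^2\le\eps w\le\xi\mu,\qquad p\cdot\nabla\eta(p)=\eta(p)\ge1 .$$
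The condition $\nabla Q=0$ gives
\be\label{first}
|w\nabla Z-\mu p|\le4\xi\mu .
\ee

The last term in \eqref{Z} vanishes if $n\ge3$. If $n=2$ then $|h|\le C\eps$ and $|\nabla\eta(p)|\ge1/L$. By \eqref{2d}, \eqref{eta} and \eqref{first}, the absolute value of that term is then at most
$$C|D^2\eta|\,(|h|+\mu)^2\le o(1)(|h|+\mu).$$
Moreover
$$w^2\Delta\big[\eps(\xi^{-2}w^\xi+2|x|^2)\big]=\mu\big(h+(\xi-1)|p|^2\big)+4n\eps w^2\le\mu(-\delta^2+C\xi).$$
Together with \eqref{Z} and \eqref{first}, these estimates yield
\be\label{second}
w^2\Delta Q\ge\mu\big(p\cdot\nabla h(p)+\delta^2-C\xi-o(1)\big)+(1-o(1))|h|,
\ee
with $C$ independent of $\xi$.

It remains to bound $p\cdot\nabla h(p)$ from below. The point $\bar p=p/N(p)$ satisfies $h(\bar p)\le0$ and $|p-\bar p|\le L\eps$. Since $h\in C^1$,
$$-|h|\le h(p)-h(\bar p)\le\Big(1-\frac1{N(p)}\Big)\big(p\cdot\nabla h(p)+o(1)\big).$$
As $1-1/N(p)\ge\eps/32$, we obtain $p\cdot\nabla h(p)\ge-32|h|/\eps-o(1)$. We insert this in \eqref{second} and use $\mu\le\eps\xi$:
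$$w^2\Delta Q\ge\mu\big(\delta^2-C\xi-o(1)\big)+\big(1-32\xi-o(1)\big)|h|>0,$$
if $\xi$ and $\eps_0$ are small. Since $\Delta Q$ is continuous near $x_0$, this is impossible at a maximum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{grad}]
By Theorem \ref{known}, $w$ is $L$-Lipschitz in $B_{1/2}$. Let $x\in B_{1/4}^+(w)$ and $r_k=\rho^kr_0$. We claim that
$$w(x)\le r_k\quad\Longrightarrow\quad N(\nabla w)\le1+2^{-k}\eps_0\quad\text{in }B_{2r_k}(x)\cap\{w>0\}.$$
For $k=0$ this follows from Corollary \ref{soft}, if $r_0$ is small and universal. The inductive step is Lemma \ref{impr} applied to $w(x+r_ky)/r_k$. Hence $N(\nabla w(x))\le1+Cw(x)^\alpha$, where $\rho^\alpha=1/2$; when $w(x)>r_0$ this is a consequence of the Lipschitz bound. We conclude since $\dist(p,E)\le C(N(p)-1)^+$.
\end{proof}

\section{Hausdorff measure of the free boundary}

In this section we deduce Theorem \ref{T1} from the gradient estimate. A small perturbation of $w$ turns out to be subharmonic, and then the classical covering argument applies (compare \cite{C2} and \cite[Section 4]{DS}).

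\begin{proof}[Proof of Theorem \ref{T1}]
After rescaling around points of $F(w)\cap B_{1/2}$, it suffices to assume $0\in F(w)$ and to cover $F(w)\cap B_r$ for some universal $r\le1/16$.

In both cases of the theorem $h\ge0$ in $E$. Hence Theorem \ref{grad} gives
$$h(\nabla w)\ge-C_1w^\alpha\quad\text{in }B_{1/4}^+(w).$$
Let $v:=w+C_2w^{1+\alpha}$ with $C_2=2C_1/(\alpha\delta^2)$, and choose $r$ so that $C_2(1+\alpha)w^\alpha\le1$ in $B_{4r}$. Then $v$ is $2L$-Lipschitz in $B_{4r}$, and in $B_{4r}^+(w)$
$$\Delta v=\big(1+C_2(1+\alpha)w^\alpha\big)\frac{h(\nabla w)}w+C_2\alpha(1+\alpha)w^{\alpha-1}|\nabla w|^2 .$$
This is nonnegative where $h(\nabla w)\ge0$. Where $h(\nabla w)<0$ we have $|\nabla w|\ge\delta$, so $\Delta v\ge(C_2\alpha\delta^2-2C_1)w^{\alpha-1}=0$. Thus $v\ge0$ is subharmonic in its positivity set, and therefore in $B_{4r}$.

Let $\zeta\in C_c^\infty(B_{4r})$ be nonnegative, with $\zeta=1$ in $B_{2r}$. Testing $\Delta v\ge0$ with $\zeta\min\{v,t\}$ gives
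\be\label{up}
\int_{B_{2r}\cap\{v<t\}}|\nabla v|^2\le t\int|\nabla v||\nabla\zeta|\le Ct,\qquad t>0 .
\ee
Let $y\in F(w)\cap B_r$ and $s<r$. Then $v(y)=0$, and $v\ge\kappa s/2$ at some point of $\p B_{s/2}(y)$. By the Lipschitz bound, $B_s(y)$ contains two balls of radius $c(\kappa)s$ on which $v\le\kappa s/8$ and $v\ge\kappa s/4$ respectively. The Poincar\'e inequality gives
$$\int_{B_s(y)}|\nabla v|^2\ge c(\kappa)s^n .$$
Since $B_s(y)\subset B_{2r}\cap\{v<2Ls\}$, \eqref{up} shows that a disjoint family of such balls has at most $C(\kappa)s^{1-n}$ members. The doubles of the balls in a maximal disjoint family cover $F(w)\cap B_r$, and the theorem follows.
\end{proof}

\begin{rem}
For $n\ge3$ and arbitrary $D$, let $\gamma_0$ be the maximum of $|h(p)|/|p|^2$ on $\overline E\setminus D$. By Theorem \ref{grad}, $w^\beta$ is subharmonic near $F(w)$ for every $\beta>1+\gamma_0$. If $w$ is non-degenerate, the proof above applies to $v=w^\beta$ with $t=Cs^\beta$, and each ball contributes $cs^{n+2\beta-2}$. Hence $\dim_{\mathcal H}F(w)\le n-1+\gamma_0$.
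\end{rem}

\section{Free boundaries of large dimension}

In this section $n\ge3$, and we prove Theorem \ref{T2}. We write $x=(x',x_n)$ and denote balls in $\R^{n-1}$ by $B'_r$.

We first choose the zero set $K$, and only afterwards $D$ and $h$. The set $K$ is a union of almost vertical curves, so the gradient of $\dist(\cdot,K)$ is almost horizontal. A multiple of this function will be a supersolution, and we are free to take $h$ very negative in the other directions. We use this freedom to build a subsolution which grows linearly away from $K$.

\subsection{The zero set}
For a sequence $a=(a_k)_{k\ge1}$ with $a_k\in\{0,\dots,m-2\}$, let
$$\gamma_a(s):=\sum_{k\ge1}a_k\lambda_k(s),\qquad s\ge0.$$
Here $\lambda_k$ equals $m^{-k}$ on $[0,m^{-k}]$, vanishes on $[m^{1-k},\infty)$, and is affine in between, with slope $-1/(m-1)$. The intervals $(m^{-k},m^{1-k})$ are disjoint, so $\gamma_a$ is $1$-Lipschitz. We set
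$$S(s):=\{\gamma_a(s)\}_a\subset[0,1],\qquad T:=S(0).$$
Thus $T$ is the Cantor set of numbers in $[0,1]$ having a base $m$ expansion without the digit $m-1$.

\begin{lem}\label{por}
There is $\kappa=\kappa(m)>0$ such that, for every closed interval $I$ of length $r$,
\begin{enumerate}
\item[(a)] $I$ contains at most $m(r/s+1)$ points of $S(s)$, for each $s>0$;
\item[(b)] $I$ contains a point at distance at least $\kappa r$ from $S(s)$, for each $s\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $s\ge1$ then $S(s)=\{0\}$. If $m^{-k}\le s\le m^{1-k}$ then $\gamma_a(s)=\sum_{j<k}a_jm^{-j}+a_k\lambda_k(s)$, so $S(s)$ lies in $m-1$ translates of $m^{1-k}\mathbb Z$. This proves (a).

For each $k\ge0$ we have $m^kT\subset\mathbb Z+[0,\frac{m-2}{m-1}]$. Together with $T\subset[0,1]$ this gives (b) for $s=0$, with a constant $\kappa_0(m)$. Every point of $S(s)$ is within distance $s$ of $T$, so (b) holds with constant $\kappa_0/2$ when $s\le\kappa_0r/2$. When $s>\kappa_0r/2$, the interval $I$ contains at most $m(2/\kappa_0+1)$ points of $S(s)$, and (b) follows again.
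\end{proof}

For a parameter $\eps\in(0,1)$, to be fixed below, we define
$$\Sigma(t):=\Big[S\Big(\frac\eps n\dist(t,T)\Big)\Big]^{n-1}\subset\R^{n-1},\qquad K:=\{x:\ x'\in\Sigma(x_n)\}.$$
The set $K$ is closed, and it is a union of graphs of $\eps$-Lipschitz maps $x_n\mapsto x'$ defined on $\R$. It contains $T^n$. The remainder $K\setminus T^n$ lies in countably many of these graphs, since for $s>0$ only finitely many digits enter in $\gamma_a(s)$. The self-similar set $T^n$ contains $0$ and consists of $(m-1)^n$ disjoint copies of itself scaled by $1/m$. Hence
\be\label{dim}
\dim_{\mathcal H}K=\dim_{\mathcal H}(K\cap B_{1/2})=n\,\frac{\log(m-1)}{\log m}.
\ee
In particular $K$ has empty interior. We will use the horizontal distance
$$d(x):=\dist(x',\Sigma(x_n))\ge\dist(x,K),$$
which satisfies
\be\label{lipd}
|d(x)-d(y)|\le|x'-y'|+\eps|x_n-y_n| .
\ee
Also, if $y\in K$, $|\nu|=1$ and $B_r(y+r\nu)\cap K=\emptyset$, then
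\be\label{normal}
|\nu_n|\le\eps|\nu'| .
\ee
Indeed, $\nu\cdot(z-y)\le|z-y|^2/(2r)$ for all $z\in K$, and we let $z\to y$ from either side along a graph through $y$.

The next lemma provides, near every point and at every scale, a horizontal slice which meets $K$ in a bounded number of points.

\begin{lem}\label{slice}
There are $R,J\ge1$, depending only on $n$ and $m$ and not on $\eps$, with the following property. Given $z\in\R^n$ and $r>0$, there exist $\bar t\in[z_n,z_n+r/(64\eps)]$ and an open box $O$, with $B'_r(z')\subset O\subset B'_{Rr}(z')$, such that
$$\dist(\p O,\Sigma(\bar t))\ge10r,\qquad \#\big(\Sigma(\bar t)\cap B'_{2Rr}(z')\big)\le J .$$
\end{lem}

\begin{proof}
By Lemma \ref{por}(b) we can choose $\bar t$ in the given interval with $\dist(\bar t,T)\ge\kappa r/(64\eps)$. Then $\Sigma(\bar t)=S(s)^{n-1}$ with $s\ge\kappa r/(64n)$.

For $i<n$, consider the two intervals of length $10r/\kappa$ adjacent to $[z_i-r,z_i+r]$. Each contains a point at distance at least $10r$ from $S(s)$, and we take these two points as the endpoints of the $i$-th side of $O$. The statements on $O$ hold with $R=\sqrt n\,(1+10/\kappa)$. By Lemma \ref{por}(a) we may take $J=[m(256nR/\kappa+1)]^{n-1}$.
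\end{proof}

\subsection{The subsolution}
We now fix the constants
$$\vartheta:=\frac1{J\log(3R)},\qquad\sigma:=\frac12e^{-6/\vartheta},\qquad\eps:=\frac\sigma{3R},\qquad M:=\frac1\sigma,\qquad c_0:=\frac{2\sigma}{R^2}.$$
Notice that $\vartheta J\le1$, so $M\ge800$. Consider the disk
$$P_0:=\{p:\ |p'|\le16,\ p_n=64\eps\}\subset B_M .$$
Let $W$ be a bounded open neighborhood of $P_0$ with $\overline W\subset\{p_n>2\eps|p'|\}$. Let $H$ be a continuous function on $\R^n$ with
$$-128n\le H\le c_0,\qquad H=-128n\ \text{ on }P_0,\qquad H=c_0\ \text{ outside }W .$$
We denote by $\mathcal S$ the class of $M$-Lipschitz functions $u\ge0$ on $\R^n$ which vanish on $K$ and satisfy, in the viscosity sense,
\be\label{sub}
\Delta u\ge\frac{H(\nabla u)}{d}\quad\text{in }\{u>0\}.
\ee

The function $u_0:=2(|x'|-2\sqrt n)^+$ belongs to $\mathcal S$. Indeed $\big|d-|x'|\big|\le\sqrt n$, so where $u_0>0$ we have $\Delta u_0=2(n-2)/|x'|\ge1/d$. We define
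$$v:=\sup_{u\in\mathcal S}u .$$
A supremum of equi-Lipschitz viscosity subsolutions is a subsolution \cite[Lemma 4.2]{CIL}, hence $v\in\mathcal S$.

The maximality of $v$ gives a comparison principle. Let $\Omega$ be a bounded open set with $\overline\Omega\cap K=\emptyset$. We call $b\in C^2(\overline\Omega)$ a \emph{barrier} in $\Omega$ if $|\nabla b|\le M$ and $d\,\Delta b\ge H(\nabla b)$ in $\Omega$. For a barrier $b$,
\be\label{comp}
b\le v\ \text{ on }\p\Omega\quad\Longrightarrow\quad b\le v\ \text{ in }\overline\Omega,
\ee
because the function equal to $\max\{v,b\}$ in $\Omega$ and to $v$ elsewhere belongs to $\mathcal S$.

\begin{prop}\label{lower}
We have $d\le v\le M\dist(\cdot,K)$ in $\R^n$.
\end{prop}

\begin{proof}
The upper bound is clear. Also $v\ge u_0\ge d$ where $d\ge6\sqrt n$. By induction on dyadic scales, it suffices to prove the following: if $d(z)=r>0$ and $v\ge d$ in $\{d\ge2r\}$, then $v(z)\ge r$.

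We use only \eqref{lipd}, Lemma \ref{slice} and \eqref{comp}. These are invariant under translations and Lipschitz rescalings of $K$ and $v$, so we may assume $z=0$ and $r=1$. Let $\bar t\in[0,1/(64\eps)]$ and $O$ be given by Lemma \ref{slice}. Let $y_j$ be the points of $\Sigma(\bar t)\cap B'_{2R}$; there are at most $J$ of them. By \eqref{lipd},
\be\label{cyl}
\frac12\le d\le2\quad\text{in }\Big\{|x'|\le\frac14,\ \eps|x_n|\le\frac1{64}\Big\}.
\ee

\smallskip
{\it Step 1.} We show that
\be\label{lid}
v\ge3\quad\text{on }\{|x'|\le1/4,\ x_n=\bar t\,\}.
\ee
Set
$$b_1(x):=4+\vartheta\sum_j\log|x'-y_j|+\frac{|x'|^2-(x_n-\bar t)^2}{R^2},\qquad\Omega_1:=\{x'\in O,\ b_1>0\}.$$
For $x'\in\overline O$ each term $\vartheta\log|x'-y_j|$ is at most $1/J$. Hence, for such $x'$,
$$b_1\le6-\frac{(x_n-\bar t)^2}{R^2},\qquad b_1\le6+\vartheta\log|x'-y_j|\quad\text{for each }j .$$
It follows that in $\overline{\Omega_1}$
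$$|x_n-\bar t|\le3R=\sigma/\eps,\qquad \dist(x',\Sigma(\bar t))\ge2\sigma,$$
and so $d\ge\sigma$ there by \eqref{lipd}. The function $\log|x'|$ is subharmonic in $\R^{n-1}$ because $n\ge3$. Therefore, in $\Omega_1$,
$$d\,\Delta b_1\ge\sigma\,\frac{2(n-2)}{R^2}\ge c_0\ge H(\nabla b_1),\qquad|\nabla b_1|\le\frac1{2\sigma}+8\le M,$$
and $b_1$ is a barrier.

On $\p\Omega_1$ either $b_1=0$ or $x'\in\p O$. In the second case $d\ge10-\sigma$, so $v\ge d\ge6\ge b_1$ by our hypothesis. Thus $v\ge b_1$ in $\Omega_1$ by \eqref{comp}. On the disk in \eqref{lid} we have $|x'-y_j|\ge1/2$ by \eqref{cyl}, hence $b_1\ge4-\vartheta J\log2\ge3$. This proves \eqref{lid}.

\smallskip
{\it Step 2.} We carry the bound \eqref{lid} down to the origin. Set
$$b_2(x):=1+64\eps x_n-32|x'|^2,\qquad\Omega_2:=\{b_2>0,\ x_n<\bar t\,\}.$$
The set $\overline{\Omega_2}$ contains $0$ and lies in the cylinder in \eqref{cyl}. There $b_2\le2$, $\nabla b_2\in P_0$, and
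$$d\,\Delta b_2=-64(n-1)\,d\ge-128n=H(\nabla b_2).$$
Thus $b_2$ is a barrier. On $\p\Omega_2$ either $b_2=0$ or \eqref{lid} applies. We conclude from \eqref{comp} that $v(0)\ge b_2(0)=1$.
\end{proof}

\subsection{The solution}
We can now choose $D$ and $h$ and complete the construction.

\begin{proof}[Proof of Theorem \ref{T2}]
{\it Step 1. The choice of $D$ and $h$.} Let
$$P_1:=\{p:\ |p|=2M,\ |p_n|\le\eps|p'|\}.$$
The compact sets $P_1$ and $\overline W$ do not contain $0$, and their radial projections to $\mathbb S^{n-1}$ are disjoint. Hence there is a smooth $f>0$ for which $P_1\subset D$ and $\overline W\cap\overline D=\emptyset$.

Take a bounded smooth function which is positive in $D$, negative outside $\overline D$, and has nonzero gradient on $\p D$. The compact sets $\overline D\cap\overline{B_M}$, $\overline W$ and $P_1$ are pairwise disjoint. After multiplying by a suitable bounded, positive, smooth function, we obtain $h$ with
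\be\label{h}
h\le c_0\ \text{ in }\overline{B_M},\qquad h\le-128nM\ \text{ in }W,\qquad h\ge4nM^2\ \text{ on }P_1 .
\ee
Since $h$ is bounded and positive near $0$, it satisfies \eqref{sign}.

\smallskip
{\it Step 2. A subsolution and a supersolution in $\R^n\setminus K$.} Let $\psi\in C^2$ touch $v$ from above at $x\notin K$, and let $p=\nabla\psi(x)$. Then $|p|\le M$, and $d\le v\le Md$ by Proposition \ref{lower}. From \eqref{sub} and \eqref{h} we get, at $x$,
$$\Delta\psi\ge\frac{c_0}d\ge\frac{h(p)}v\quad\text{if }p\notin W,\qquad\quad\Delta\psi\ge-\frac{128n}d\ge\frac{h(p)}v\quad\text{if }p\in W .$$
So $v$ is a subsolution of the equation in $\R^n\setminus K$.

Next let $\bar v:=2M\dist(\cdot,K)$, and let $\psi$ touch $\bar v$ from below at $x\notin K$. If $y\in K$ is a point nearest to $x$, then $\psi$ also touches $2M|\cdot-y|$ from below at $x$. Hence $\nabla\psi(x)\in P_1$ by \eqref{normal}, and
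$$\Delta\psi(x)\le\frac{2M(n-1)}{|x-y|}=\frac{4(n-1)M^2}{\bar v(x)}\le\frac{h(\nabla\psi(x))}{\bar v(x)} .$$
So $\bar v$ is a supersolution of the equation in $\R^n\setminus K$, where $0<v<\bar v$.

\smallskip
{\it Step 3. A solution in between.} We use the standard truncation argument. Let $\Omega_k\Subset\R^n\setminus K$ be smooth bounded open sets which exhaust $\R^n\setminus K$, and let
$$\tau(x,u):=\min\{\max\{u,v(x)\},\bar v(x)\}.$$
We solve
$$\Delta u-u=\frac{h(\nabla u)}{\tau(x,u)}-\tau(x,u)\quad\text{in }\Omega_k,$$
with smooth boundary values lying between $v$ and $\bar v$. The right hand side is bounded and locally Lipschitz in $(x,u,\nabla u)$. The $W^{2,q}$ estimates and Schauder's fixed point theorem in $C^1(\overline{\Omega_k})$ give a solution $u_k$, which is $C^2$ in $\Omega_k$.

At a positive maximum of $u_k-\bar v$ we would have $\Delta u_k>h(\nabla u_k)/\bar v$, contradicting Step 2. In the same way $u_k-v$ has no negative minimum. Thus $v\le u_k\le\bar v$, and $u_k\Delta u_k=h(\nabla u_k)$. By interior estimates, a subsequence converges to a smooth solution $w$ of the equation in $\R^n\setminus K$. We set $w=0$ on $K$. Then
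\be\label{w}
\dist(\cdot,K)\le d\le w\le2M\dist(\cdot,K).
\ee
Hence $w$ is continuous and $F(w)=K$, whose dimension is given by \eqref{dim}.

\smallskip
{\it Step 4. The free boundary condition and non-degeneracy.} Let $y\in K$, and let $\psi\in C^2$ satisfy $\psi(y)=0$ and $\nabla\psi(y)\ne0$. The function $\psi^+$ cannot touch $w$ from above at $y$, because $K$ has empty interior. Suppose that it touches $w$ from below. Then $|\nabla\psi(y)|\le2M$ by \eqref{w}. Moreover $\{\psi>0\}$ contains a small ball which is tangent at $y$ and disjoint from $K$. By \eqref{normal}, $\nabla\psi(y)$ lies on a segment joining $0$ to a point of $P_1$, so $\nabla\psi(y)\in D$. Thus $w$ is a viscosity solution.

Finally, given $r>0$, we use Lemma \ref{por}(b) to choose $x_1\in[y_1,y_1+r]$ at distance at least $\kappa r$ from $S(\frac\eps n\dist(y_n,T))$. We take $x_i=y_i$ for $i\ge3$, and choose $x_2$ so that $|x-y|=r$. Then $w(x)\ge d(x)\ge\kappa r$, and $w$ is non-degenerate.
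\end{proof}

\section{Generic boundary data}

In this section we prove Theorem \ref{T3}. We fix $0<a<b$ and consider $t\in[a,b]$. Constants may now depend also on $a$, $b$ and $\phi$. The minimum of two supersolutions is a supersolution, so $w_t$ lies below every supersolution whose boundary values are at least $\phi+t$.

\begin{lem}\label{sep}
There is $c>0$ such that $|x-z|\ge c\,(t-s)$ whenever $a\le s<t\le b$, $x\in F(w_s)$ and $z\in F(w_t)$.
\end{lem}

\begin{proof}
We first show that
\be\label{bd}
|w_t(x)-\phi(x_0)-t|\le C_1|x-x_0|,\qquad x\in\overline{B_1},\quad x_0\in\p B_1 .
\ee
Let $\beta=1+C_h$, and let $u$ be the harmonic function with boundary values $(\phi+t)^\beta$. Then $\psi=u^{1/\beta}$ is positive and Lipschitz in $\overline{B_1}$, uniformly in $t$. It satisfies $\psi\Delta\psi=-C_h|\nabla\psi|^2\le h(\nabla\psi)$. Hence $w_t\le\psi$, which gives the upper bound in \eqref{bd}.

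For the lower bound, let $\nabla\phi$ denote the tangential gradient and set
$$\ell(x):=\phi(x_0)+t+\big(\nabla\phi(x_0)+Ax_0\big)\cdot(x-x_0).$$
On $\p B_1$ we have $x_0\cdot(x-x_0)=-|x-x_0|^2/2$. So for $A$ large, $\ell\le\phi+t$ on $\p B_1$ and $\nabla\ell\notin\overline D$. By \eqref{S}, the function $w_t-\ell-\lambda|x|^2$ has no interior minimum when $\lambda>0$ is small. Letting $\lambda\to0$ we get $w_t\ge\ell$, and \eqref{bd} is proved.

Now let $\eps=c\,(t-s)$, with $c$ so small that $5C_1c<1$ and $cb<\min\{1/4,a/C_1\}$. By \eqref{bd}, $F(w_s)\subset B_{1-\eps}$. Let $|y|\le\eps$. If $1-2\eps\le|x|\le1-\eps$, then \eqref{bd} with $x_0=x/|x|$ gives
$$w_t(x+y)-w_s(x)\ge t-s-5C_1\eps>0 .$$
Hence the function equal to $\min\{w_s,w_t(\cdot+y)\}$ in $B_{1-\eps}$, and to $w_s$ elsewhere, is a supersolution with boundary values $\phi+s$. By minimality,
$$w_s\le w_t(\cdot+y)\quad\text{in }B_{1-\eps},\qquad\text{for all }|y|\le\eps .$$
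Each $x\in F(w_s)$ is a limit of points of $B_{1-\eps}$ where $w_s>0$. Therefore $w_t>0$ in $B_\eps(x)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Lemma \ref{sep}, the function equal to $t$ on $F(w_t)$ is well defined and Lipschitz on $\bigcup_{t\in[a,b]}F(w_t)$. We extend it to a Lipschitz function $\Theta$ on $\R^n$. Then $F(w_t)\subset B_1\cap\{\Theta=t\}$ for $t\in[a,b]$, and the coarea formula gives
$$\int_a^b\mathcal H^{n-1}\big(B_1\cap\{\Theta=t\}\big)\,dt\le\int_{B_1}|\nabla\Theta|\,dx<\infty .$$
Since $a$ and $b$ are arbitrary, the theorem is proved.
\end{proof}

\end{document}
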